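# Oscillation to collision in the Earth–Moon restricted three-body problem: a short proof by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capiński and Pasiut proved with computer assistance that, in the planar circular restricted three-body problem with mass ratio $\mu=1/82$, collision, oscillation to collision and motion away from collision can be combined arbitrarily in the past and the future. They also found periodic orbits that pass arbitrarily close to collision. We give an elementary proof that uses no computer and works for all $0<\mu\le 1/82$.

## 1. Introduction

Consider the planar circular restricted three-body problem in rotating coordinates. The Earth, of mass $1-\mu$, and the Moon, of mass $\mu$, are at unit distance. Let $d(t)$ be the distance from the massless particle to the closest primary. Following [1], an orbit belongs to

- $C^\pm$ if it ends ($+$) or begins ($-$) in a collision at a finite time;
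- $Oc^\pm$ if $\liminf_{t\to\pm\infty}d(t)=0$ and $\limsup_{t\to\pm\infty}d(t)>0$;
- $A^\pm$ if $\liminf_{t\to\pm\infty}d(t)>0$.

**Theorem.** *Let $0<\mu\le1/82$. There is an energy level on which*

1. *$X^-\cap Y^+\ne\emptyset$ for all $X,Y\in\{C,Oc,A\}$;*
2. *for every $\varepsilon>0$ there is a collision-free periodic orbit with $\min d<\varepsilon$ and $\max d>1/\varepsilon$.*

The case $\mu=1/82$ contains Theorem 1 of [1].

### Previous results

The proof of Capiński and Pasiut [1] uses a periodic orbit of the regularized flow through the Earth, and an orbit homoclinic to it. Covering relations between nineteen sections, derivative bounds and the absence of unwanted collisions are verified by interval integration. Pasiut [2] extended that construction, again by computer, to include motions to infinity. These are the only proofs for $\mu=1/82$ that I know of.

Chenciner and Llibre [5] obtained quasi-periodic oscillation to collision by KAM theory, for large Jacobi constant. Such orbits have the same type in the past and the future. Guardia, Lamas and Seara constructed symbolic dynamics accumulating at infinity and at the large primary [3] or the small primary [4]. Their theorems require $\mu<\mu_0$ with an unspecified $\mu_0$.

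### What is new

The new contribution is the proof, together with the explicit range of $\mu$. As in [4], we work near an orbit that comes from infinity, collides with the small primary and returns to infinity. The use of long excursions goes back to Sitnikov, Alekseev and Moser; see [6]. The proof has three steps.

1. Shooting in the energy, in the manner of Ważewski, gives a parabolic orbit ejected from the Moon (Section 3).
2. One Riccati inequality and a comparison principle show that, in every small square around the collision, one side escapes and the opposite side turns back (Section 4).
3. The Poincaré–Miranda theorem joins these squares in any order (Section 5). This replaces the covering relations of [7] used in [1]. Unwanted collisions are excluded automatically, because every collision point in the squares escapes in at least one time direction.

Besides elementary ODE theory, we use only Levi-Civita's change of variables and the Poincaré–Miranda theorem. No numerical integration, invariant manifold theorem or lambda lemma is needed. All decimals below are exact rational numbers.

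The orbits differ from those constructed in [1]: ours approach the Moon rather than the Earth, and our $Oc$ orbits are unbounded. Theorem 1 of [1] prescribes neither the primary nor boundedness. We do not claim the finer classification of [2].

## 2. The equations

Put $\nu=\mu/(1-\mu)\le1/81$ and multiply all lengths by $1+\nu$. The theorem is unaffected by this scaling. The Moon is now at $1\in\mathbb C$, the Earth is at $-\nu$, and their masses are
$$m=\nu(1+\nu)^2<\tfrac1{79},\qquad M=(1+\nu)^2 .$$
Write the position as $q=re^{i\theta}$, and set
$$x=r-1,\qquad r_1=|q-1|,\qquad r_2=|q+\nu|,\qquad U=\frac m{r_1}+\frac M{r_2}.$$
Let $p$ be the radial velocity, $L$ the inertial angular momentum, and $\omega=1-L/r^2$. The equations of motion at energy $h$ are
$$\dot r=p,\qquad \dot\theta=-\omega,\qquad \dot p=\frac{L^2}{r^3}+U_r,\qquad \dot L=U_\theta, \tag{1}$$
$$p^2=2(h+L+U)-\frac{L^2}{r^2}. \tag{2}$$
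They are invariant under the reversal $(r,\theta,p,L,t)\mapsto(r,-\theta,-p,L,-t)$.

**Lemma 1.** *For $r>1$:*

*(a) $M/r_2\ge 1/r$ and $-U_r\ge 1/r^2+mx/r_1^3$.*

*(b) $U_\theta=mr\sin\theta\,(r_2^{-3}-r_1^{-3})$ and $|U_\theta|\le 1/(25x^3)$.*

*(c) If $\cos\theta\ge0$, then $U_{\theta\theta}\ge -mr/r_1^3$.*

*(d) If $r\ge2$, then $-U_r\le1.1/r^2$ and $U_{rr}\ge2/r^3$.*

*Proof.* (a) We have $r_2\le r+\nu\le(1+\nu)r$ and
$$-U_r=M\,\frac{r+\nu\cos\theta}{r_2^3}+m\,\frac{r-\cos\theta}{r_1^3}.$$
The first term is a decreasing function of $\cos\theta$, so it is at least $M/(r+\nu)^2\ge1/r^2$.

(b) The formula follows from $M\nu=m$. Both $r_1$ and $r_2$ are at least $\max(x,r|\sin\theta|)$, and $|r_1-r_2|\le1+\nu$. The mean value theorem gives $|U_\theta|\le3m(1+\nu)/x^3\le 1/(25x^3)$.

(c) Differentiating once more,
$$U_{\theta\theta}=mr\cos\theta\,(r_2^{-3}-r_1^{-3})+3mr^2\sin^2\theta\,(\nu r_2^{-5}+r_1^{-5}).$$

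(d) First, $-r^2U_r\le M/(1-\nu/2)^2+4m<1.04+0.06$. Next, $\partial_r^2(1/r_j)=(2-3\sin^2\phi_j)/r_j^3$, where $\phi_j$ is the angle at $q$ between the directions to the origin and to the corresponding primary. Here $\sin\phi_1\le1/2$ and $\sin\phi_2\le\nu/2$. So the Moon's term is positive, and
$$r^3U_{rr}\ge \frac{(1+\nu)^2(2-3\nu^2/4)}{(1+\nu/2)^3}\ge2 .\qquad\square$$

### Regularization

Put $q=1+w^2$, $w=u+iv$ and $dt=4|w|^2ds$, and let a prime denote $d/ds$. This is Levi-Civita's regularization [8, Ch. 3]. The motion at energy $h$ becomes
$$w''+8i|w|^2w'=\Phi_u+i\Phi_v,\qquad |w'|^2=2\Phi, \tag{3}$$
where
$$\Phi=4m+4|w|^2\Big(h+\frac{r^2}2+\frac M{r_2}\Big).$$
The function $\Phi$ is analytic near $w=0$ and even in each of $u$ and $v$. The reversal lifts to $w(s)\mapsto-\overline{w(-s)}$. Since $L=r^2+\operatorname{Im}(\bar q\dot q)$,
$$L=r^2+\frac{uv'+vu'}{2|w|^2}+\frac{uv'-vu'}2 . \tag{4}$$

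Let $\gamma_h$ be the orbit with $w(0)=0$ and $w'(0)=b:=\sqrt{8m}$. It is ejected from the Moon directly away from the Earth. From (3),
$$u=bs+O(s^3),\qquad v=-\tfrac23b^3s^4+O(s^6). \tag{5}$$
Hence, as $s\downarrow0$, we have $\theta=O(s^5)$, $r_1/x\to1$, and
$$x=b^2s^2+O(s^4),\qquad L=1+\tfrac13b^2s^2+O(s^4),\qquad p=\frac{1+O(s^2)}{2s}. \tag{6}$$

## 3. A parabolic ejection orbit

**Lemma 2.** *If $h\ge-1.15$, then $r$ increases along $\gamma_h$ until it reaches $2$. For $0<x\le1$ we have $p>0$ and*
$$p^2\ge\frac{2m}{r_1}+0.45,\qquad 1<L<1.1,\qquad 0<\omega<1-r^{-2},$$
$$-\tfrac34\le\theta<0,\qquad 0<\frac{xU_\theta}p<0.03 .$$

*Proof.* By the expansions above, the conditions
$$p>0,\qquad 1<L<r^2,\qquad r_1<\tfrac32x \tag{7}$$
hold for small $s>0$. Consider an initial time interval on which they hold and $x\le1$.

On this interval $0<\omega<1-r^{-2}$ and $2L-L^2/r^2\ge2-r^{-2}$. By (2) and Lemma 1(a),
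$$p^2-\frac{2m}{r_1}\ge-0.3+\frac2r-\frac1{r^2}\ge0.45 .$$
Thus $p^2\ge P(x):=\frac49(1+3m/x)$. Since $P$ is decreasing and $d\theta/dr=-\omega/p$,
$$0<-\theta\le\frac1{\sqrt{P(x)}}\int_1^r(1-y^{-2})\,dy=\frac{x^2}{r\sqrt{P(x)}}\le\frac{3x^2}{2r}\le\frac34 .$$
This gives $r_1^2\le x^2+r\theta^2\le\frac{17}8x^2$. It also gives $r\cos\theta>1/2$, so $r_1<r_2$. By Lemma 1(b), $0<U_\theta\le mr|\theta|/x^3$, and therefore
$$0<\frac{dL}{dx}=\frac{U_\theta}p\le\frac m{xP(x)}=\frac{9m}{4(x+3m)}\le\frac34 . \tag{8}$$

These bounds show that no condition in (7) can fail while $x\le1$. Since $p>2/3$, the orbit reaches $r=2$. Finally, (8) gives $xU_\theta/p<9m/4<0.03$ and
$$L-1\le\frac{9m}4\log\Big(1+\frac1{3m}\Big)\le\frac9{316}\log\frac{82}3<\frac9{316}\cdot\frac72<0.1 .\qquad\square$$

**Lemma 3.** *For some $h\in[-1.15,-0.95]$, the orbit $\gamma_h$ has $p>0$ for all $t>0$, and $r\to\infty$, $p\to0$ as $t\to\infty$. Along it, $0.96<L<1.14$.*

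*Proof.* Let $h\in[-1.15,-0.95]$ and put $F=20x^{3/2}(h+L)$. Wherever $r\ge2$ and $|F|\le1$, we have $|h+L|\le1/(10r)$ and hence $0<L\le1.2$. Then (2) and Lemma 1(a) give
$$p^2\ge\frac{-0.2+2-0.72}{r}>\frac1{2x}.$$
So $p$ remains positive in this region, and Lemma 1(b) yields
$$\Big|\frac{dL}{dx}\Big|\le0.06\,x^{-5/2},\qquad \Big|x\frac{dF}{dx}-\frac32F\Big|\le1.2 . \tag{9}$$
Thus the boundaries $F=\pm1$ are crossed transversally and outwards.

Follow $\gamma_h$ from $r=2$ to the first moment, if any, at which $|F|\ge1$. Let $J_+$ and $J_-$ be the sets of $h$ for which $F$ is then positive and negative, respectively. These sets are disjoint, and they are relatively open by transversality. Since $1<L<1.1$ at $r=2$, we have $-1.15\in J_-$ and $-0.95\in J_+$.

By connectedness, some $h$ lies in neither set. For this $h$ we have $|F|<1$ from $r=2$ onwards. Hence $r\to\infty$ and $h+L\to0$, and $p\to0$ by (2). By (9), $L$ changes by at most $0.04$ after $r=2$. $\square$

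Fix this $h$ from now on, and write $\gamma=\gamma_h$.

## 4. Which nearby orbits escape

In the regularized energy level, take the section $\{u=0,\ u'>0\}$ near the initial point of $\gamma$, with coordinates
$$z=(\alpha,\beta)=(v,v').$$
The orbit of $z=0$ is $\gamma$. At the point $z$ we have $r_1=\alpha^2$, so $z$ is a collision exactly when $\alpha=0$. The reversal acts by $S(\alpha,\beta)=(\alpha,-\beta)$: the past of $z$ is the mirror image of the future of $Sz$.

We shall show that increasing $\alpha$ or $\beta$ pushes the orbit outwards.

### From the Moon to $r=2$

Let $\delta\theta,\delta L,\delta p$ denote first variations along $\gamma$, taken at fixed $r$ and $h$.

**Lemma 4.** *If the initial variation has $\delta\alpha>0$ and $\delta\beta>0$, then at $r=2$ we have $\delta\theta>0$ and $\delta p>\frac12\omega\,\delta\theta$.*

*Proof.* Linearize (2) and the equations $d\theta/dr=-\omega/p$ and $dL/dr=U_\theta/p$. Using $d/dt=p\,d/dr$ along $\gamma$, we get
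$$p\,\delta p=\omega\,\delta L+U_\theta\,\delta\theta,\qquad
\frac{d\,\delta\theta}{dt}=\frac{\delta L}{r^2}+\frac{\omega\,\delta p}p,\qquad
\frac{d\,\delta L}{dt}=U_{\theta\theta}\,\delta\theta-\frac{U_\theta\,\delta p}p . \tag{10}$$
So $\kappa=\delta L/\delta\theta$ satisfies
$$\dot\kappa=U_{\theta\theta}-\frac{\kappa^2}{r^2}-\frac{(\omega\kappa+U_\theta)^2}{p^2}. \tag{11}$$
We claim that
$$\delta\theta>0\quad\text{and}\quad\kappa>\frac p{2x}\qquad\text{for }0<x\le1. \tag{12}$$
Since $\omega>0$ and $U_\theta>0$, the lemma follows from (12) and the first equation in (10).

*The claim holds near the collision.* At fixed $s$, the variations are analytic in $s$, with $\delta u=O(s^2)$ and $\delta v=\delta\alpha+s\,\delta\beta+O(s^2)$. By (4), (5) and $re^{i\theta}=1+w^2$, the variation of $r$ is $O(s^3)$, and
$$\delta\theta=2bs\big(\delta\alpha+s\,\delta\beta+O(s^2)\big),\qquad
\delta L=\frac{\delta\alpha+2s\,\delta\beta+O(s^2)}{2bs^2}.$$
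Passing from fixed $s$ to fixed $r$ requires a variation $O(s^2)$ of $s$, whose effect is absorbed in the error terms. By (6),
$$\frac{2x\kappa}p=1+\frac{\delta\beta}{\delta\alpha}\,s+O(s^2).$$
So (12) holds for small $s>0$.

*The claim persists.* While (12) holds, $\delta\theta$ increases by (10). A first failure must therefore have $\kappa=p/(2x)$. Put $c=1-r^{-2}\in(0,\frac34]$. At such a point, (11) gives
$$4x^2\frac d{dt}\Big(\kappa-\frac p{2x}\Big)=4x^2U_{\theta\theta}+(1+c)p^2-2x\dot p-\Big(\omega+\frac{2xU_\theta}p\Big)^2. \tag{13}$$
Let $\lambda=mx^2/r_1^3$. Since $x\le r_1$, we have $\lambda\le m/r_1$ and $x\lambda\le m$. Lemmas 1 and 2 give
$$\begin{aligned}
4x^2U_{\theta\theta}&\ge-4r\lambda,\\
(1+c)p^2&\ge2\lambda+0.45(1+c),\\
-2x\dot p&\ge2\lambda-2x(0.21-x)/r^3\ge2\lambda-0.03,\\
(\omega+2xU_\theta/p)^2&\le(c+0.06)^2 .
\end{aligned}$$
The terms in $\lambda$ add up to $-4x\lambda\ge-4m>-0.06$. So (13) exceeds
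$$0.45(1+c)-(c+0.06)^2-0.09 .$$
This concave function equals $0.3564$ at $c=0$ and $0.0414$ at $c=\frac34$. Hence (13) is positive, which is impossible at a first failure. $\square$

### Beyond $r=2$

Where $\omega>0$, equation (2) determines $L$ as
$$L=\mathcal L(r,p,\theta):=r^2-r\sqrt{r^2+2h+2U-p^2}.$$
There we use $\tau=-\theta$ as time, with $\theta$ real-valued. Implicit differentiation of (2) gives
$$\frac{dr}{d\tau}=\frac p\omega=\mathcal L_p,\qquad \frac{dp}{d\tau}=\frac{\dot p}\omega=-\mathcal L_r, \tag{14}$$
and
$$\omega\mathcal L_{pp}=1+\frac{\mathcal L_p^2}{r^2},\qquad
\omega\mathcal L_{rp}=\frac{\mathcal L_p}{r^2}\Big(\mathcal L_r-\frac{2L}r\Big),\qquad
\omega\mathcal L_{rr}=\frac{3L^2}{r^4}-U_{rr}+\frac{\mathcal L_r}{r^2}\Big(\mathcal L_r-\frac{4L}r\Big). \tag{15}$$
Variations $(\Delta r,\Delta p)$ at fixed $\tau$ satisfy
$$\frac d{d\tau}\begin{pmatrix}\Delta r\\ \Delta p\end{pmatrix}=
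\begin{pmatrix}\mathcal L_{rp}&\mathcal L_{pp}\\-\mathcal L_{rr}&-\mathcal L_{rp}\end{pmatrix}
\begin{pmatrix}\Delta r\\ \Delta p\end{pmatrix}. \tag{16}$$

We use the standard *comparison principle* for planar linear systems with positive off-diagonal entries: a nonzero solution that starts in the closed first quadrant lies in the open first quadrant at all later times. To see this, remove the diagonal entries by integrating factors. Since $\mathcal L_{pp}>0$, the principle applies to (16) wherever $\mathcal L_{rr}<0$.

Let $\tau_2$ be the value of $\tau$ at which $\gamma$ reaches $r=2$. From then on, $\omega>0.7$ along $\gamma$. So for each $\tau\ge\tau_2$ there is a local diffeomorphism $G_\tau$ that sends $z$ near $0$ to the values $(r,p)$ of its orbit at time $\tau$.

**Lemma 5.** *For $\tau>\tau_2$, all four entries of $DG_\tau(0)$ are positive.*

*Proof.* Take a variation as in Lemma 4. At $r=2$ we pass to fixed $\tau$ by adding $\delta\theta/\omega$ times the vector field (1). At that point $\omega^2/2>0.24$ and $-\dot p\le1.1/4-1/8=0.15$. Hence
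$$\Delta r=\frac{p\,\delta\theta}\omega>0,\qquad
\Delta p=\delta p+\frac{\dot p\,\delta\theta}\omega>\Big(\frac{\omega^2}2+\dot p\Big)\frac{\delta\theta}\omega>0 .$$
So the invertible matrix $DG_{\tau_2}(0)$ preserves the open first quadrant. Its columns are therefore nonzero and have nonnegative entries.

Along $\gamma$ for $r\ge2$, Lemmas 1 and 3 give $0<-\dot p<1.1/r^2$, and so $0<\mathcal L_r<2/r^2<4L/r$. They also give $3L^2/r^4<4/r^4\le U_{rr}$. By (15), $\mathcal L_{rr}<0$. Now apply the comparison principle to each column. $\square$

### The squares

Put $\xi=\alpha+\beta$ and $\eta=\alpha-\beta$, so that $S$ exchanges $\xi$ and $\eta$. Let
$$Q(a)=\{|\xi|\le a,\ |\eta|\le a\}.$$
The side $\xi=a$ lies in $\{\alpha,\beta\ge0\}$, and the side $\xi=-a$ lies in $\{\alpha,\beta\le0\}$.

**Proposition 6.** *There are $a_*>0$ and continuous functions $T:Q(a_*)\to(0,\infty]$ and $\rho:Q(a_*)\to[0,\frac13]$ with the following properties.*

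*(i) $T(z)=\infty$ if and only if $\rho(z)=0$. If $T(z)<\infty$, the forward orbit of $z$ reaches the state*
$$r=1/\rho(z),\qquad\theta=-T(z),\qquad p=0,\qquad\omega>0$$
*without any collision at $s>0$. This arc depends continuously on $z$.*

*(ii) $T(0)=\infty$. For $0<a\le a_*$, we have $T=\infty$ on the side $\xi=a$ of $Q(a)$, and $T<\infty$ on the side $\xi=-a$.*

*Proof.* For $|p|\le1$ and $r\to\infty$, the function $\mathcal L$ is bounded and $\omega\to1$, uniformly in $p$ and $\theta$. By Lemma 1, (14) and (15), we can choose $R\ge3$ so that on the convex set $Z=\{r\ge R,\ |p|\le1\}$, for all $\theta$,
$$\mathcal L_r\ge\frac1{2r^2},\qquad\mathcal L_{rr}<0,\qquad\mathcal L_{rp}=O(r^{-3}). \tag{17}$$

Fix $\tau_0>\tau_2$ at which $\gamma$ has $r>R$ and $p<1$, and write $G=G_{\tau_0}$. Choose $a_*$ so small that for all $z\in Q(a_*)$:

- $G(z)\in\{r>R,\ 0<p<1\}$;
- the entries of $DG(z)$ are positive;
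- the orbit of $z$ has no collision at $s>0$ up to time $\tau_0$.

The last condition can be met because $u'>0$ on a fixed initial $s$-interval, after which the orbit follows a compact collision-free arc of $\gamma$.

After $\tau_0$, as long as $p>0$, the orbit stays in $Z$ with $r$ increasing and $p$ decreasing. If $p$ reaches $0$, let $T(z)$ and $\rho(z)$ be the values of $\tau$ and $1/r$ at that moment. This zero of $p$ is transversal, which gives continuity at $z$.

Otherwise $p>0$ forever, and (17) forces $r\to\infty$. In this case put $T(z)=\infty$ and $\rho(z)=0$. Sufficiently close orbits keep $p>0$ up to arbitrarily large $\tau$ and $r$, so $T$ and $\rho$ are continuous at this $z$ too. This proves (i), and $T(0)=\infty$ by Lemma 3.

The difference of two solutions of (14) in $Z$ satisfies (16), with the coefficients averaged over the segment joining them. So the comparison principle applies to such differences.

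If $z$ is on the side $\xi=a$, then $G(z)>G(0)$ in both components. Hence $p>p_\gamma>0$ at all later times, and $T(z)=\infty$.

If $z$ is on the side $\xi=-a$, then $G(z)<G(0)$ in both components. Suppose that $T(z)=\infty$. Then $r_\gamma-r$ and $D=p_\gamma-p$ stay positive. By (16) and (17), $dD/d\tau\ge-Kr^{-3}D$ for a constant $K$. Moreover $\int_{\tau_0}^\infty r^{-2}d\tau\le2$, because $dp/d\tau\le-1/(2r^2)$ and $0<p<1$. Thus $D$ is bounded below by a positive constant. This contradicts $D<p_\gamma\to0$. $\square$

## 5. Joining the squares

For $z,\tilde z\in Q(a_*)$, write $z\to\tilde z$ if
$$\rho(z)=\rho(S\tilde z)>0\qquad\text{and}\qquad T(z)+T(S\tilde z)\in2\pi\mathbb Z .$$
In this case the backward orbit of $\tilde z$ reaches $r=1/\rho(S\tilde z)$ and $\theta=T(S\tilde z)$ with $p=0$ and $\omega>0$. This is the same physical state as the one reached by the forward orbit of $z$. So an orbit runs from $z$ to $\tilde z$, visits $r\ge3$, and has no collision in between.

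Collisions at the junctions are excluded by the following observation:
$$\text{if } T(z)<\infty\text{ and }T(Sz)<\infty,\text{ then } z \text{ is not a collision.} \tag{18}$$
Indeed, for $z=(0,\beta)$, Proposition 6(ii) gives $T(z)=\infty$ if $\beta\ge0$, and $T(Sz)=\infty$ if $\beta\le0$.

We recall the **Poincaré–Miranda theorem** [9]. Let $f_1,\dots,f_N$ be continuous real functions on a product of $N$ compact intervals. Suppose that $f_j\le0$ where the $j$-th coordinate is minimal, and $f_j\ge0$ where it is maximal. Then the $f_j$ have a common zero.

The same holds for countable products. Freezing all but finitely many coordinates shows that every finite subfamily has a common zero, and compactness of the product then gives a common zero of the whole family.

**Proposition 7.** *Let $I$ be a finite or infinite interval of integers with at least two elements, and let $a_n\in(0,a_*]$ for $n\in I$. There are points $z_n\in Q(a_n)$ such that*

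- *$z_n\to z_{n+1}$ whenever $n,n+1\in I$, and $T(z_n)+T(Sz_{n+1})=2\pi k_n$, where $k_n$ depends only on $(a_n,a_{n+1})$;*
- *$z_n$ is a collision if and only if $n$ is an endpoint of $I$.*

*Proof.* Let $n,n+1\in I$. By Proposition 6, choose $\sigma_n>0$ such that $\rho\ge2\sigma_n$ on the side $\xi=-a$ of $Q(a)$ for both $a=a_n$ and $a=a_{n+1}$. The function $T$ is bounded on the compact set $\{\rho\ge\sigma_n\}$. Choose an integer $k_n$ with $T\le\pi k_n-1$ on that set. These choices depend only on $(a_n,a_{n+1})$.

On $\prod_{n\in I} Q(a_n)$ define the continuous real functions
$$g_n=\min\{\sigma_n,\ T(z_n)+T(Sz_{n+1})-2\pi k_n\},\qquad e_n=\rho(Sz_{n+1})-\rho(z_n).$$
Assign $g_n+e_n$ to the coordinate $\xi_n$, and $g_n-e_n$ to the coordinate $\eta_{n+1}$. We check the signs of the first function.

- If $\xi_n=a_n$, then $T(z_n)=\infty$ and $\rho(z_n)=0$, so $g_n+e_n\ge\sigma_n>0$.
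- If $\xi_n=-a_n$ and $\rho(Sz_{n+1})<\sigma_n$, then $e_n<-\sigma_n$, so $g_n+e_n<0$.
- If $\xi_n=-a_n$ and $\rho(Sz_{n+1})\ge\sigma_n$, then $g_n\le-2$ and $e_n\le\frac13$, so $g_n+e_n<0$.

The second function is treated in the same way with $z_n$ and $Sz_{n+1}$ interchanged, since $\eta_{n+1}$ is the $\xi$-coordinate of $Sz_{n+1}$.

The only coordinates not yet used are $\eta_n$ at a left endpoint of $I$ and $\xi_n$ at a right endpoint. To such a coordinate assign the function $\xi_n+\eta_n=2\alpha_n$, which has the required signs.

At a common zero we have $g_n=e_n=0$, which gives the first assertion. We also have $\alpha_n=0$ at the endpoints. By (18), the other $z_n$ are not collisions. $\square$

## 6. Proof of the theorem

**Part 1.** Given $X$ and $Y$, apply Proposition 7 with the following choices.

| Type | Past, according to $X$ | Future, according to $Y$ |
|---|---|---|
| $C$ | $\min I=0$ and $a_0=a_*$ | $\max I=1$ and $a_1=a_*$ |
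| $Oc$ | $a_n=2^{n}a_*$ for all $n\le0$ | $a_n=2^{-n}a_*$ for all $n\ge1$ |
| $A$ | $a_n=a_*$ for all $n\le0$ | $a_n=a_*$ for all $n\ge1$ |

The points $z_n$ lie on one orbit, whose only collisions are at the endpoints of $I$. The physical time from $z$ to $\tau=\tau_0$ is positive and continuous on $Q(a_*)$, so it is bounded below. Each infinite end of $I$ therefore takes infinite time. We check the future type; the past is symmetric.

- If $Y=C$, the orbit ends in the collision $z_1$.
- If $Y=Oc$, then $r_1\le a_n^2\to0$ at $z_n$, while $r\ge3$ somewhere between $z_n$ and $z_{n+1}$. So the orbit is in $Oc^+$.
- If $Y=A$, then $k_n=k$ is constant for $n\ge1$. For $n\ge2$, the points $z_n$ lie in the compact set
$$\{z\in Q(a_*):\ T(z)\le2\pi k,\ T(Sz)\le2\pi k\}.$$
Follow each point of this set forwards and backwards to the turning points given by Proposition 6(i). These arcs form a compact set, which contains no collision by (18). Our orbit eventually stays in that set, so it is in $A^+$.

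**Part 2.** Let $z=(\alpha,0)$ with $-a_*\le\alpha<0$. Then $Sz=z$. By Proposition 6, $T(z)$ is finite and continuous in $\alpha$, and $T(z)\to\infty$, $\rho(z)\to0$ as $\alpha\uparrow0$. By the intermediate value theorem, there are values of $\alpha$ arbitrarily close to $0$ with $T(z)\in\pi\mathbb Z$.

For each of them $z\to z$, so the orbit of $z$ is periodic and collision-free. It passes at distance $\alpha^2$ from the Moon and reaches the radius $1/\rho(z)$. Taking $|\alpha|$ small enough completes the proof. $\blacksquare$
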